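# Pure Nash Equilibria: The Boundary Between Hard and Easy Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Gottlob, Greco, and Scarcello showed that pure Nash equilibria of graphical games of bounded hypertree width can be found in polynomial time, and quickly in parallel. We replace this sufficient condition by an exact one. For every recursively enumerable class of dependency graphs, with no bound on the neighborhoods, deciding whether a pure Nash equilibrium exists is either in NC or W[1]-complete. The boundary is a variant of adaptive width, which can be bounded even when fractional hypertree width is not. The same holds for classes of directed graphs, provided that the players who influence no directed cycle have boundedly many neighbors. Such a classification was previously known only when all neighborhoods are bounded. Extending our characterization of fixed-parameter tractability to all directed classes is equivalent to a conjecture of Marx. We also classify the search for equilibria of high welfare on all directed classes, and the existence of strong equilibria on all undirected classes. The proofs rest on a routing theorem for hypergraphs and on a parallel algorithm for graphs of logarithmic treewidth.

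## 1. Introduction and Overview of Results

A graphical game (Kearns, Littman, & Singh, 2001) gives the payoff of each player as a table indexed by her own action and those of her neighbors. Gottlob, Greco, and Scarcello (2005) proved that deciding whether such a game has a pure Nash equilibrium is NP-complete. Their main positive result concerns games whose neighborhoods form a hypergraph of bounded hypertree width. For these games, pure Nash and Pareto equilibria can be computed in polynomial time, and the existence problem is LOGCFL-complete.

Daskalakis and Papadimitriou (2006) later allowed logarithmic treewidth, for bounded neighborhoods and action sets. Jiang and Safari (2010) found all tractable classes with bounded neighborhoods, assuming FPT ≠ W[1]. These are the classes of bounded treewidth after repeated deletion of sinks. With bounded neighborhoods, however, hypertree width is no more general than treewidth. The range in which hypergraph measures matter was thus left unclassified, and our goal is to classify it.

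We need two notions. Draw an arc from $q$ to $p$ when $q$ is a neighbor of $p$.

**Light Observers:** A player is *essential* if she can reach a directed cycle, and is an *observer* otherwise. A class of digraphs has *light observers* if its observers have boundedly many neighbors. This holds for all classes of undirected graphs, all classes without sinks, and all classes with bounded neighborhoods.

**Bounded Essential Width:** Give the players nonnegative weights so that each player together with her neighbors weighs at most 1. The *essential width* is at most $w$ if, for every such weighting, the essential players have a tree decomposition that covers their neighborhoods and whose bags weigh at most $w$. Without observers this is the adaptive width of Marx (2011). It never exceeds the hypertree width.

**Main results.** Classes are recursively enumerable, and the parameter is the number of players.

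- For every class of bounded essential width, the existence of a pure Nash equilibrium can be decided in NC (Theorem 6.3). Nash and Pareto equilibria can be computed in polynomial time (Theorem 4.2). Some of these classes have unbounded fractional hypertree width (Example 2.2).

- **For classes with light observers, the existence problem is in NC if the essential width is bounded, and W[1]-complete otherwise.** The same holds, with no condition on observers, for every class defined by restricting the undirected dependency graph (Theorem 5.1).

- The lower bound is quantitative. Games of essential width $w$ and size $N$ can be solved in time $N^{O(w+1)}$. Conversely, with light observers, every digraph of essential width $w$ can simulate all binary constraint problems with $\Omega(w/\log w)$ constraints, with polynomial overhead in the domain size (Theorem 3.7).

- For *every* class of digraphs, deciding whether some equilibrium reaches a given total payoff is in NC if the adaptive width is bounded, and W[1]-hard otherwise. For every class of undirected graphs, the existence of a strong Nash equilibrium is in NC if the components have bounded fractional domination number, and W[1]-hard otherwise (Theorem 5.2).

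- The statement that unbounded essential width rules out fixed-parameter tractability for all classes of digraphs is equivalent to Marx's conjecture that treewidth cannot be beaten (Theorem 5.3).

We do not settle that conjecture. Also, for the newly covered classes our parallel bound is NC, not LOGCFL.

The closest work outside game theory concerns constraint satisfaction problems (CSPs). Marx (2011) showed that CSPs given by truth tables are polynomial-time solvable for bounded adaptive width, and proved a converse under the conjecture just mentioned. Our sequential algorithm is an application of his method. Marx (2013) proved hardness for CSPs of unbounded submodular width, or equivalently unbounded adaptive width, under the Exponential Time Hypothesis. A refutation of that hypothesis has been announced (OpenAI, 2026), and we do not use it.

Lanzinger (2026) obtained W[1]-hardness for these CSPs when relations are given as lists of tuples. That theorem does not apply directly to games. Copying a value to many variables of one constraint does not increase the number of listed tuples, whereas each copy multiplies the size of a payoff table. Our routing theorem accounts for every copy. For the complexity of pure equilibria in terms of treewidth and degree, see Thomas and van Leeuwen (2015) and Lampis and Lu (2026).

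Section 2 gives the definitions. Sections 3 and 4 treat hard and easy games, and Section 5 derives the classification. Section 6 contains the parallel algorithm, and Section 7 lists what remains open.

## 2. Games and Nash Equilibria

A game has a finite set $P$ of players. Each player $p$ has a finite nonempty set $Act(p)$ of actions and a set $Neigh(p)\subseteq P\setminus\{p\}$ of neighbors. Put $H(p)=\{p\}\cup Neigh(p)$. Games are in *graphical normal form*: the payoff of $p$ is given by a table with one rational entry for each combination of actions of $H(p)$. The size of the input is denoted by $N$.

A *profile* selects an action for each player. It is a *(pure) Nash equilibrium* if no player gains by changing her action alone. It is *strong* if no nonempty coalition can change its actions so that all its members gain. A Nash equilibrium is *Pareto* if no other Nash equilibrium is better for every player. The *welfare problem* asks whether some Nash equilibrium has total payoff at least a given number.

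The *digraph* $D$ of a game has an arc $q\to p$ for each $q\in Neigh(p)$. Its underlying undirected graph is the *dependency graph*. The hypergraph $H(D)$ has the hyperedges $H(p)$. A game *on an undirected graph* has both arcs for every edge. In a problem restricted to a class, the digraph of the input is promised to lie in that class.

Essential players and observers were defined above. We call $D$ *$\Delta$-light* if every observer has at most $\Delta$ neighbors. All neighbors of an essential player are essential, and the observers induce an acyclic digraph. Hence the essential players form a game of their own. Each of its equilibria extends to the whole game by choosing best responses in topological order (Jiang & Safari, 2010).

A *tree decomposition* of a graph is a tree of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. Every clique then lies in a bag. The treewidth $tw$ is the least possible size of a largest bag, minus one.

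**Definition 2.1** Let $H$ be a hypergraph in which every vertex lies in a hyperedge. A weighting $\mu:V(H)\to\mathbb R_{\ge0}$ is *admissible* if $\mu(e)=\sum_{v\in e}\mu(v)\le1$ for every hyperedge $e$. Let $F$ be a graph with $V(F)\subseteq V(H)$.

- The *$\mu$-width* of $F$ is the minimum, over its tree decompositions, of the largest weight of a bag.
- $w(F,H)$ is the supremum of the $\mu$-width over admissible $\mu$.
- The *adaptive width* $adw(H)$ is $w(F,H)$ for the primal graph $F$, which joins two vertices when they share a hyperedge.
- The *essential width* $ew(D)$ is $w(F_D,H(D))$, where $F_D$ is the graph on the essential players obtained by making $H(p)$ a clique for each essential $p$.

A bag with a fractional edge cover of weight $k$ has admissible weight at most $k$. Writing $fhw$ for fractional hypertree width (Grohe & Marx, 2014) and $hw$ for hypertree width, we therefore have
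$$ew(D)\le adw(H(D))\le fhw(H(D))\le hw(H(D)).$$

**Example 2.2** Marx (2011) constructs hypergraphs $H$ of bounded adaptive width and unbounded fractional hypertree width. Make each vertex of $H$ a player without neighbors. For each hyperedge $e$, add two players $p_e,p'_e$ who are neighbors of each other, and make the members of $e$ neighbors of $p_e$. The resulting digraph $D$ has no observers.

Any decomposition of $H$ extends by attaching the bags $H(p_e)$, so $ew(D)\le\max\{1,adw(H)\}$. Deleting the added players from a decomposition shows that $fhw(H(D))\ge fhw(H)$. □

The *fractional domination number* of an undirected graph is the minimum weight of a fractional cover of its vertices by the sets $H(p)$. By linear programming duality, it equals the largest total weight of an admissible weighting.

A *binary CSP* has variables with domains of size at most $M\ge2$, and constraints that each list the allowed values of a pair of variables. Its graph joins the constrained pairs. The notation $O_D(\cdot)$ hides a factor computable from $D$. Logarithms are to base two.

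## 3. Hard Games

We first show that large width provides many hyperedges that can all exchange information at once. We then use them to embed a binary CSP in a game.

### 3.1 Flows in Hypergraphs of Large Width

Let $H$ be a hypergraph on $V$, let $F$ be a graph on $V$ in which every hyperedge is a clique, and let $w=w(F,H)$. A *vector* is a function $\alpha:V\to\mathbb R_{\ge0}$, and its *mass* is $|\alpha|=\alpha(V)$. Vectors are compared pointwise.

A *flow* $f$ assigns nonnegative weights to oriented paths of $F$, including one-vertex paths. Its *value* is their total weight. The vectors $\mathrm{src}\,f$, $\mathrm{dst}\,f$, and the *load* $\ell_f$ give the weight of the paths that start at, end at, and contain each vertex, respectively. The *congestion* of $f$ is $\max_e\ell_f(e)$. Thus a path is counted once for each of its vertices in $e$.

Flows can be added, scaled, and reversed. For $\alpha\le\mathrm{src}\,f$, the *part of $f$ with source $\alpha$* is obtained by scaling the paths that start at each $v$ by $\alpha(v)/\mathrm{src}\,f(v)$. If $\mathrm{dst}\,f=\mathrm{src}\,g$, the two flows can be concatenated, with load at most $\ell_f+\ell_g$. Shortcutting does not increase loads, so we always take paths to be induced. An induced path has at most two vertices in each hyperedge.

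A *$\delta$-tap* is a flow of value $\delta$ whose paths all start in one hyperedge.

**Theorem 3.1** *There are absolute constants $c>0$ and $w_0$ such that, if $w\ge w_0$, there are at least $cw/\log w$ 1-taps that have the same destination vector and whose sum has congestion at most 64.*

For graphs, routing at the rate $w/\log w$ is due to Marx (2010). Flows with hyperedge capacities, and the idea of finding heavily used hyperedges by rescaling an extremal weighting, come from Marx (2013). His embedding has a rate that is a fixed root of the width.

We prove the theorem through four lemmas, assuming throughout that $w$ is sufficiently large.

**Lemma 3.2** *For every flow $f$ and every $\delta>0$, there are a flow $f^0\le f$ of congestion at most $2\delta$ and a family of $\delta$-taps whose total value is that of $f-f^0$. The sum of the taps has load at most $\ell_f$ and destination at most $\mathrm{dst}\,f$.*

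**Proof.** While the congestion exceeds $2\delta$, some hyperedge $e$ meets paths of total weight more than $\delta$. Remove weight exactly $\delta$ from these paths. Their final segments, each starting at a vertex of $e$, form a tap. □

Call a vector $\pi$ *linked* if, for all $\alpha,\beta\le\pi$ of equal mass, some flow from $\alpha$ to $\beta$ has congestion at most 1. Taking $\alpha=\beta=\pi$ shows that $\pi(v)\le1$ for all $v$. So the supremum $\rho^*$ of the masses of linked vectors is finite.

**Lemma 3.3** $\rho^*\ge w$.

**Proof.** Let $\mu$ be admissible, with $q\mu$ integral for a positive integer $q$. Form the *blow-up* $\Gamma$ by replacing each $v$ with a clique of $q\mu(v)$ copies and joining all copies of adjacent vertices.

Given a tree decomposition of $\Gamma$, put $v$ in every bag that contains all its copies. A vertex without copies goes in all bags. Since cliques lie in bags, this gives a tree decomposition of $F$. Therefore
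$$tw(\Gamma)+1\ \ge\ q\cdot(\mu\text{-width of }F).\tag{1}$$

By Seymour and Thomas (1993), $\Gamma$ has a family of connected vertex sets, any two of which have connected union, that cannot be hit by fewer than $tw(\Gamma)+1$ vertices. Let $W$ be a minimum hitting set.

Any $A,B\subseteq W$ of equal size are joined by $|A|$ disjoint paths (Reed, 1997). Otherwise Menger's theorem gives an $A$–$B$ separator $Z$ with $|Z|<|A|$. Neither $(W\setminus A)\cup Z$ nor $(W\setminus B)\cup Z$ is then a hitting set. So one member of the family meets $A$ and avoids $Z$, and one meets $B$ and avoids $Z$. Their union is connected, a contradiction.

The polytope $\{(a,b)\in[0,1]^W\times[0,1]^W:|a|=|b|\}$ has integral vertices. By convexity, every such pair $a,b$ is joined by a flow in $\Gamma$ with all loads at most 1.

Let $\pi(v)$ be the number of copies of $v$ in $W$, divided by $q$. Projecting these flows to $F$ and dividing by $q$ gives loads at most $\mu$, so $\pi$ is linked. By (1), $|\pi|$ is at least the $\mu$-width. The lemma follows because the $\mu$-width is continuous in $\mu$. □

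Fix a linked vector $\pi$ of mass $\rho>\rho^*/2$. Its support lies in one component of $F$, and the next two proofs take place in that component.

Both proofs use duality. For a probability distribution $y$ on the hyperedges, put $\lambda(v)=\sum_{e\ni v}y_e$. The *cost* of a flow is $\sum_v\lambda(v)\ell_f(v)$, which is at most its congestion. By the minimax theorem, a polytope of flows contains a flow of congestion at most $C$ if, for every $y$, it contains one of cost at most $C$.

Give each edge $uv$ length $(\lambda(u)+\lambda(v))/2$, and let $d$ be the resulting distance. A cheapest $u$–$v$ path costs $d(u,v)+(\lambda(u)+\lambda(v))/2$. Induced paths cost at most 2, so $d\le2$.

**Lemma 3.4** *Let $\delta=1/\rho$. There are $\delta$-taps of total value more than $\rho/16$ whose sum has congestion at most 1 and destination at most $\pi$.*

**Proof.** Start with $\pi'=\pi$. Call $\alpha\le\pi'$ *blocked* if $1/20\le|\alpha|\le|\pi'|/2$ and there is no flow of value $|\alpha|/4$ and congestion at most $2\delta$ with source at most $\alpha$ and destination at most $\pi'-\alpha$. While $|\pi'|\ge3\rho/4$ and a blocked vector exists, subtract it from $\pi'$.

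*Case 1: the process ends with $|\pi'|<3\rho/4$.* Then $|\pi'|\ge3\rho/8\ge|\pi-\pi'|/2$. As $\pi$ is linked, some flow of congestion at most 1 has source $(\pi-\pi')/2$ and destination at most $\pi'$.

For each subtracted $\alpha$, apply Lemma 3.2 to the part with source $\alpha/2$. Since $\alpha$ was blocked, the remainder $f^0$ has value less than $|\alpha|/4$. The taps therefore have total value more than $|\pi-\pi'|/4>\rho/16$, as required.

*Case 2: the process ends with $|\pi'|\ge3\rho/4$ and no blocked vector.* We show that $3\pi'$ is linked. This is impossible, since its mass exceeds $\rho^*$.

First, $\pi'(e)<1/20$ for every hyperedge $e$. Otherwise a vector of mass $1/20$ supported in $e$ would be blocked, because $1/80>2\delta$.

Fix $y$ and vectors $\alpha,\beta\le\pi'$ of equal mass. By transportation duality, there is a function $\varphi$, 1-Lipschitz for $d$, such that the cheapest flow from $\alpha$ to $\beta$ costs at most
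$$\frac1{20}+\sum_v\varphi(v)\bigl(\alpha(v)-\beta(v)\bigr)\ \le\ \frac1{20}+\sum_v\pi'(v)\,|\varphi(v)-\theta_0|.\tag{2}$$
Here $\theta_0$ is a median of $\varphi$ under $\pi'$.

Let $m_j=(7/8)^j|\pi'|/2$, and let $J=O(\log\rho)$ be the first index with $m_J<1/20$. Choose thresholds $\theta_0\le\theta_1\le\dots\le\theta_J$ with
$$\pi'(\varphi>\theta_j)\le m_j\le\pi'(\varphi\ge\theta_j).$$
Let $\alpha_j\le\pi'$ have mass $m_j$, agree with $\pi'$ where $\varphi>\theta_j$, and vanish where $\varphi<\theta_j$.

For $j<J$, the vector $\alpha_j$ is not blocked. So some flow of value $m_j/4$ and cost at most $2\delta$ has source at most $\alpha_j$ and ends where $\varphi\le\theta_j$. At most $m_j-m_{j+1}=m_j/8$ of it starts where $\varphi<\theta_{j+1}$. The rest travels distance at least $\theta_{j+1}-\theta_j$. Hence $m_j(\theta_{j+1}-\theta_j)\le16\delta$.

Since $d\le2$, we obtain
$$\sum_v\pi'(v)(\varphi(v)-\theta_0)^+\le\sum_{j<J}m_j(\theta_{j+1}-\theta_j)+2m_J\le16\delta J+\frac1{10}.$$
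The same bound holds for $-\varphi$ with median $-\theta_0$. Thus (2) is at most $1/4+32J/\rho\le1/3$. By minimax, some flow from $\alpha$ to $\beta$ has congestion at most $1/3$, so $3\pi'$ is linked. □

A *product flow* for a nonzero vector $\sigma$ sends $\sigma(u)\sigma(v)/|\sigma|$ from $u$ to $v$, for all $u$ and $v$. Call $\sigma$ *mixing* if it has a product flow of congestion at most 1. Mixing vectors also have mass at most $|V|$.

**Lemma 3.5** *There is a mixing vector of mass $\Omega(\rho/\log\rho)$.*

**Proof.** Let $g_1,\dots,g_m$ be the taps of Lemma 3.4. Put $\sigma=\sum_i\mathrm{src}\,g_i$ and $s=|\sigma|$. Then $s>\rho/16$ and $m\le\rho^2$. It suffices to give $\sigma$ a product flow of congestion $O(\log m)$, and then to scale down.

Any $\alpha,\beta\le\sigma$ of equal mass are joined by a flow of congestion at most 3: follow the taps from $\alpha$, use that $\pi$ is linked, and follow the taps backwards to $\beta$.

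Fix $y$. Let $r_i$ minimize $\lambda$ on the support of $\mathrm{src}\,g_i$. Choose $i$ uniformly, draw $U$ from $\mathrm{src}\,g_i/\delta$, and put $R=r_i$. Let $(U',R')$ be an independent copy. We have $s\,\mathbb E\lambda(U)\le1$, because $\sigma(e)\le1$ for every hyperedge. Also $d(U,R)\le\lambda(U)$, because hyperedges are cliques. The cheapest product flow therefore costs
$$s\,\mathbb E\,d(U,U')+s\,\mathbb E\lambda(U)\le s\,\mathbb E\,d(R,R')+3.$$

We use Bourgain's theorem in the following form (Bourgain, 1985; Linial, London, & Rabinovich, 1995). Any $m\ge2$ points of a pseudometric space have a random nonempty subset $A$ such that
$$d(u,v)\le O(\log m)\,\mathbb E\,|d(u,A)-d(v,A)|$$
for all pairs of these points. By averaging, some 1-Lipschitz function $\varphi=d(\cdot,A)$ satisfies
$$\mathbb E\,d(R,R')\le O(\log m)\,\mathbb E|\varphi(R)-\varphi(R')|.$$

Split $\sigma$ into two halves at a median $\theta$ of $\varphi$. Every flow between the halves costs at least $s\,\mathbb E|\varphi(U)-\theta|$, so this quantity is at most 3. Consequently
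$$s\,\mathbb E|\varphi(R)-\varphi(R')|\le2s\,\mathbb E\,d(U,R)+2s\,\mathbb E|\varphi(U)-\theta|\le8.$$
The cheapest product flow thus costs $O(\log m)$ for every $y$, and minimax completes the proof. □

**Proof of Theorem 3.1.** Choose a mixing vector $\sigma$ whose mass $s$ exceeds half the supremum of the masses of mixing vectors. By Lemmas 3.3 and 3.5, $s=\Omega(w/\log w)$. Put $\hat\sigma=\sigma/s$. Apply Lemma 3.2, with $\delta=1/32$, to a product flow $f$ of congestion at most 1.

Suppose that $f^0$ has value at least $7s/8$. Let $a(u,z)$ be the fraction of the $u$–$z$ flow that remains in $f^0$. Call $u$ *good* if $\sum_z\hat\sigma(z)a(u,z)\ge3/4$. By Markov's inequality, the restriction $\sigma'$ of $\sigma$ to good vertices has mass at least $s/2$. For good $u,v$,
$$\sum_z\hat\sigma(z)a(u,z)a(v,z)\ge\sum_z\hat\sigma(z)\bigl(a(u,z)+a(v,z)-1\bigr)\ge\frac12 .$$

Route the demand $\sigma(u)\sigma(v)/|\sigma'|$ through the vertices $z$ in proportion to $\hat\sigma(z)a(u,z)a(v,z)$. Use the $u$–$z$ paths of $f^0$, followed by its reversed $v$–$z$ paths. Summed over $v$, the first legs send at most $2\sigma(u)\hat\sigma(z)a(u,z)$ from $u$ to $z$. This is twice what $f^0$ sends, and the same bound holds for the second legs.

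This product flow for $\sigma'$ has load at most $4\ell_{f^0}$, and hence congestion at most $1/4$. So $4\sigma'$ is mixing and has mass at least $2s$, a contradiction.

Lemma 3.2 therefore gives taps of total value more than $s/8$, that is, more than $4s$ taps $g_i$. Their destinations sum to at most $\sigma$. Continue each $g_i$ along the part of $f$ with source $\mathrm{dst}\,g_i$. Every resulting tap has destination $\hat\sigma/32$, and the total load is at most $2\ell_f$. Now multiply by 32. □

For a given number of taps, their existence can be decided, and rational taps found, by trying all choices of starting hyperedges and solving a linear program.

### 3.2 From Constraints to Games

We split values into bits and send the bits along different paths. Splitting values into digits is also used by Marx (2011) and Lanzinger (2026).

**Lemma 3.6** *Suppose that $(F,H)$ has $t$ taps as in Theorem 3.1. Let $I$ be a binary CSP with at most $t$ constraints, and let $b=\lceil\log M\rceil$. In time $O_{F,H}(M^{O(1)})$ we can place Boolean variables, called bits, at the vertices and define tests on them so that:*

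1. *each hyperedge holds at most $256b+O_{F,H}(1)$ bits;*
2. *each test either is* local*, meaning that it reads only bits in one hyperedge, or equates two bits at adjacent vertices of $F$;*
3. *some assignment passes all tests if and only if $I$ is satisfiable.*

**Proof.** Give the $i$th constraint the $i$th tap, which starts in a hyperedge $e_i$. For each variable, list the constraints containing it, and create a *link* between consecutive ones. Each constraint is in at most four links.

For a link $(i,j)$, concatenate the $i$th tap with the reverse of the $j$th. This gives a flow $f$ of value 1 from $e_i$ to $e_j$. The flows of all links have total congestion at most 256.

Encode values by $b$ bits. For each link, assign the $b$ positions of the code to paths, using each path $Q$ at most $\lceil bf(Q)\rceil$ times. For each position, put a fresh bit at every vertex of its path, and equate consecutive bits. This gives property 1.

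The test for constraint $i$ asks whether some allowed pair of values agrees with the bits at the $e_i$-ends of its links. This test is local. The equalities force all constraints to use the same value for a shared variable, which gives property 3. Conversely to that argument, any solution of $I$ can be copied along the paths. □

In the next three theorems, $I$ is a binary CSP with at most $cw/\log w$ constraints, where $w\ge w_0$.

**Theorem 3.7** *Let $D$ be $\Delta$-light with $ew(D)\ge w$. In time $O_D(M^{O(\Delta+1)})$ one can build a game on $D$ that has a Nash equilibrium if and only if $I$ is satisfiable.*

**Proof.** Let $H$ consist of the hyperedges of the essential players, and let $F=F_D$. Then $w(F,H)\ge ew(D)$, so Lemma 3.6 applies. All tests are local. Assign each test to an essential player $p$ such that $H(p)$ holds its bits.

A failed test will trigger a game of matching pennies, an idea used by Gottlob et al. (2005) and Jiang and Safari (2010). In each strong component with more than one player, fix a directed cycle and a *leader* on it.

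An essential player $p$ chooses values for her bits, an *alarm* $a_p\in\{0,1\}$, and a *coin* $c_p\in\{0,1\}$. She gets 1 if both rules below hold, and 0 otherwise.

**(A)** $a_p=1$ exactly when one of her tests fails or some neighbor has alarm 1.

**(C)** If she follows $q$ on a fixed cycle, then $c_p=c_q$, except that a leader must have $c_p=c_q\oplus a_p$.

Observers have two actions and constant payoff.

An essential player can always obtain 1 by adjusting her alarm and coin. The equilibria are thus exactly the profiles satisfying all rules. In such a profile, (C) forces every leader's alarm to be 0. Every essential player reaches a leader, and (A) propagates alarms along arcs, so no test fails. Conversely, an assignment passing all tests gives an equilibrium with all alarms and coins 0.

By Lemma 3.6, the table of an essential player has $O_D(2^{256b})$ entries. The table of an observer has $O_D(2^{256b\Delta})$ entries. □

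**Theorem 3.8** *Let $adw(H(D))\ge w$. In time $O_D(M^{O(1)})$ one can build a game on $D$ that has a Nash equilibrium of total payoff at least $|P|$ if and only if $I$ is satisfiable.*

**Proof.** Apply Lemma 3.6 to $H(D)$ and its primal graph, and assign the tests to players as above. Each player chooses only her bits. She gets 1 if her tests pass, and 0 otherwise. A profile has total payoff $|P|$ exactly when all tests pass, and such a profile is an equilibrium. □

**Theorem 3.9** *Let $D$ be undirected, with a component $K$ of fractional domination number at least $w$. In time $O_D(M^{O(1)})$ one can build a game on $D$ that has a strong Nash equilibrium if and only if $I$ is satisfiable.*

**Proof.** Let $H=\{H(p):p\in K\}$, and let $F$ be the complete graph on $K$. Then $w(F,H)$ is the fractional domination number of $K$. Apply Lemma 3.6, and handle the local tests by alarms and coins as in Theorem 3.7. Players outside $K$ have two actions and constant payoff.

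Each remaining test equates two bits whose holders are at distance at least three. Fix a shortest path $v_0,\dots,v_{r+1}$ between the holders, so that $r\ge2$. An *accusation* consists of such a test and two different alleged values for its bits.

Each player of $K$ additionally chooses one *stance*, which determines her payoff.

**(i)** She may be *quiet*. She then gets 1 or 0 according to (A) and (C).

**(ii)** An interior player $v_i$ of a path may *support* an accusation for that path. She gets 2 if each of $v_{i-1},v_{i+1}$ either is interior and supports the same accusation, or is a quiet endpoint whose bit has the alleged value. Otherwise she gets 0.

**(iii)** The player $v_1$ may *betray* the accusation. She gets 3 if $v_2$ supports it, and 0 otherwise.

These rules have the following property.

$(*)$ *If some player is not quiet, and all players who are not quiet have positive payoff, then some accusation is supported by all its interior players, and its endpoints are quiet and hold the alleged values.*

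Indeed, a betrayer with positive payoff implies a supporter, and support spreads along the path by (ii).

Every player of $K$ can secure 1, so all have positive payoff in a Nash equilibrium. If someone were not quiet, then $(*)$ would apply and $v_1$ would gain by betraying. So in every Nash equilibrium all players of $K$ are quiet and get 1, and all local tests pass. Conversely, any assignment passing the local tests gives such an equilibrium, because $r\ge2$.

Consider such an equilibrium. If a remaining test fails, the interior players of its path all gain by supporting the true accusation.

Conversely, suppose that a coalition gains by deviating. Its members get more than 1, so they are exactly the players who are no longer quiet. By $(*)$, two quiet players hold bits that fail a test. They are outside the coalition, so the test already failed in the equilibrium. The equilibrium is therefore strong exactly when all tests pass.

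There are $O_D(b)$ accusations. Stances enlarge the tables by a factor $O_D(b^{|P|})=O_D(2^b)$. □

**Corollary 3.10** *For a recursively enumerable class of digraphs, the following problems are W[1]-hard:*

1. *existence of a Nash equilibrium, if for some $\Delta$ the $\Delta$-light members have unbounded essential width;*
2. *the welfare problem, if the adaptive width is unbounded;*
3. *existence of a strong Nash equilibrium, if the class is undirected and its components have unbounded fractional domination number.*

**Proof.** The W[1]-complete problem $k$-Clique is a binary CSP with $t=\binom k2$ constraints. Enumerate the class until a member is found for which the required $t$ taps exist. In the first case, consider only $\Delta$-light members. The search ends by Theorem 3.1, and depends only on $k$. Then apply the corresponding construction. □

## 4. Easy Games

We combine the Nash constraints of Gottlob et al. (2005) with the weighting of Marx (2011).

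Let $Q$ be either the set of essential players or the set of all players. Encode the action of each $p\in Q$ by $\lceil\log|Act(p)|\rceil$ bits. The *Nash constraint* of $p$ says that the bits of $H(p)$ encode actions and that the action of $p$ is a best response. The solutions of these constraints are the equilibria of the game on $Q$. The *bit graph* $\Gamma_Q$ makes the bits of $H(p)$ a clique for every $p\in Q$.

**Lemma 4.1** *Let $w=ew(D)$ if $Q$ is the set of essential players, and let $w=adw(H(D))$ if $Q=P$. Then $\Gamma_Q$ has a tree decomposition with bags of size at most $2w\log N$.*

**Proof.** Every table has at most $N$ entries, so $\mu(p)=\log|Act(p)|/\log N$ is admissible. Take a decomposition whose bags weigh at most $w$, and replace each player by her bits. The bound follows from $\lceil\log a\rceil\le2\log a$, which holds for all integers $a\ge1$. □

**Theorem 4.2** *In time $N^{O(ew(D)+1)}$ one can compute a Pareto Nash equilibrium or determine that there is no Nash equilibrium.*

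**Proof.** Let $Q$ be the set of essential players. For an $n$-vertex graph of treewidth $k$, the algorithm of Robertson and Seymour (1995) finds a decomposition of width $O(k+1)$ in time $2^{O(k)}n^{O(1)}$. Apply it to $\Gamma_Q$, and assign each Nash constraint and each payoff of $Q$ to a bag containing its bits.

Work from the leaves upward. For each assignment to a bag, record the largest total payoff in its subtree among extensions satisfying the constraints there. A pass downward recovers an equilibrium of the essential players with maximum total payoff, if one exists. By Lemma 4.1, this takes the stated time. Extend the result to the observers.

If $Q\ne\emptyset$, no equilibrium is better for all members of $Q$. If $Q=\emptyset$, some player has no neighbors and gets the same payoff in every equilibrium. In both cases the result is Pareto. □

Gottlob et al. (2005) also treat implicitly given games with *small neighborhood*. Their tables can be written out in polynomial time, so bounded essential width gives polynomial time for these games too.

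## 5. The Structurally Tractable Classes of Games

We can now state the classification. The upper bounds in NC are proved in Theorem 6.3.

**Theorem 5.1** *Let $\mathcal D$ be a recursively enumerable class of digraphs. Suppose that*

*(a) $\mathcal D$ has light observers, or*

*(b) $\mathcal D$ consists of all digraphs whose dependency graph lies in a given class of graphs.*

*If $\mathcal D$ has bounded essential width, then the existence of a pure Nash equilibrium is decidable in NC, and a Pareto Nash equilibrium is computable in polynomial time. Otherwise the existence problem is W[1]-complete.*

**Proof.** The bounded case follows from Theorems 4.2 and 6.3. Suppose that the width is unbounded.

*Membership.* Create a vertex for each player $p$ and each combination of actions of $H(p)$ in which $p$ plays a best response. Join compatible vertices of different players. The equilibria are the cliques of size $|P|$.

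*Hardness.* Case (a) is Corollary 3.10. In case (b), take $D\in\mathcal D$ and add the reverse of every arc that enters an observer. The new digraph $D'$ has the same dependency graph, so it lies in $\mathcal D$.

An arc leaving an observer also enters an observer. Hence every former observer that is not isolated now lies on a cycle, and $D'$ is 0-light.

Take an admissible weighting for $D$ and set it to zero on the observers. It is then admissible for $D'$, because only former observers were added to neighborhoods. As $F_D$ is a subgraph of $F_{D'}$, we get $ew(D')\ge ew(D)$. So Corollary 3.10 applies again. □

If FPT ≠ W[1], then membership in NC, polynomial time, and fixed-parameter tractability coincide on these classes. The assumption is necessary: if it fails, the membership proof makes every class fixed-parameter tractable.

If all neighborhoods have size at most $\Delta$, the constant weighting $1/(\Delta+1)$ is admissible. Then $ew(D)$ is within a factor $\Delta+1$ of $tw(F_D)+1$, and we recover the classification of graphical games by Jiang and Safari (2010).

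**Theorem 5.2** *Let $\mathcal D$ be any recursively enumerable class of digraphs.*

1. *The welfare problem is in NC if $adw(H(D))$ is bounded on $\mathcal D$, and is W[1]-hard otherwise.*
2. *If $\mathcal D$ is undirected, the existence of a strong Nash equilibrium is in NC if the components have bounded fractional domination number, and is W[1]-hard otherwise.*

**Proof.** Combine Corollary 3.10 and Theorem 6.3. □

Observers with many neighbors do not affect the existence of equilibria, but their tables pad the input. We now show what it takes to cover them. Marx (2010; 2013, Conjecture 1.3) conjectured the following, which we state for graphs and with computable bounds.

**(M)** There is no recursively enumerable class of graphs of unbounded treewidth on which binary CSPs with graph $F$ can be solved in time $O_F(M^{h(tw(F))})$, for a computable integer function $h(k)=o(k)$.

**Theorem 5.3** *Statement (M) holds if and only if the existence of a pure Nash equilibrium fails to be fixed-parameter tractable on every recursively enumerable class of digraphs of unbounded essential width.*

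**Proof.** ($\Rightarrow$) This direction follows the argument of Marx (2011). Suppose that such a class is fixed-parameter tractable. By (1), we can effectively choose members $D_j$, admissible weightings with denominators $q_j$, and blow-ups $\Gamma_j$ of $F_{D_j}$ such that $tw(\Gamma_j)\ge jq_j$ and these treewidths strictly increase.

Given a binary CSP on $\Gamma_j$, let each essential player choose the values of her copies. Every constraint is a local test, which we enforce by alarms and coins. By admissibility, all tables, including those of observers, have $O_{D_j}(M^{q_j})$ entries. The CSP is thus solved with exponent $O(q_j)=o(tw(\Gamma_j))$, contrary to (M).

($\Leftarrow$) Suppose that a class and a function $h$ violate (M). For a graph $F$ in the class, let $q=\max\{2,h(tw(F))\}$. Discard the graphs with fewer than $q$ vertices. The treewidth remains unbounded.

Build a digraph from $F$ as in Example 2.2. For each $q$-element subset of $V(F)$, add an observer with these neighbors. Weight $1/q$ on $V(F)$ is admissible, so the essential width is at least $tw(F)/q$. This is unbounded.

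For a game on this digraph, the existence of an equilibrium is a binary CSP on $F$. The domain of a vertex is the set of her optimal actions. An edge $e$ allows the pairs for which the game between $p_e$ and $p'_e$ has a pure equilibrium.

The observers' tables ensure that the $q$ largest domain sizes have product at most $N$. All other domains therefore have size at most $N^{1/q}$. Try all values of the former $q$ variables, and solve each remaining instance in time $O_F(N)$. This is a fixed-parameter algorithm for a class of unbounded essential width. □

## 6. Parallel Complexity of Easy Games

To parallelize Theorem 4.2 we must decompose graphs of logarithmic treewidth. Parallel algorithms for fixed treewidth $k$ are known (Lagergren, 1996; Bodlaender & Hagerup, 1998). Here we need time polynomial in $k$ and work singly exponential in $k$.

Call a computation on an $n$-vertex graph *fast* if it takes deterministic parallel time $(k+\log n)^{O(1)}$ with $2^{O(k)}n^{O(1)}$ processors. Components, paths in digraphs, spanning trees, and Euler tours of trees can all be computed in NC (JáJá, 1992).

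The next proof represents a large set by pieces of a spanning tree, as in Reed (1992). Belbasi and Fürer (2022) give a singly exponential sequential version of Reed's algorithm.

**Lemma 6.1** *Given a graph $\Gamma$ with $tw(\Gamma)<k$ and a vertex set $X$, a fast computation finds a set $Z$ of at most $100k$ vertices such that every component of $\Gamma-Z$ contains at most $0.9|X|$ vertices of $X$.*

**Proof.** Put $m=100k$. If $|X|\le m$, return $X$. Otherwise explore, in parallel, a search tree whose nodes are vertex sets $Y$ of size at most $m$. Its root is $\emptyset$.

If $Y$ has the required property, report it. Otherwise, let $C$ be the component of $\Gamma-Y$ containing more than $0.9|X|$ vertices of $X$. List the vertex visits in an Euler tour of a rooted spanning tree of $C$, and charge each vertex of $X\cap C$ to its first visit. Cut the list into at most $m$ consecutive segments, each with at most $\lceil|X|/m\rceil\le2|X|/m$ charges. Each segment spans a connected set.

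If $v$ occurs in $j$ segments, put $g(v)=\max\{0,j-2\}$. We claim that
$$\sum_{v\in C}g(v)<m.\tag{3}$$

For each cut, mark the lower end of the tree edge traversed there. Between consecutive visits to $v$, the tour explores the subtree of one child. So a vertex in $j$ segments has at least $j-1$ children whose subtrees contain marks. The marked vertices and their ancestors form a tree with fewer than $m$ leaves. In a rooted tree, the number of children minus one, summed over internal vertices, is the number of leaves minus one. This proves (3).

At the node $Y$, perform two steps.

1. Try all ways of labeling the segments *left*, *right*, or *unused*. Let $A$ and $B$ be the unions of the left and of the right segments. If they are disjoint and each contains more than $0.1|X|$ vertices of $X$, look for at most $k$ vertices outside $A\cup B$ that separate them in $\Gamma$. This takes at most $k+1$ augmenting-path searches. Report any such separator.
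2. For each distinct nonempty level set $T=\{v\in C:g(v)\ge j\}$ with $j\ge1$, create the child $Y\cup T$ if its size is at most $m$.

Every reported set has the required property. Children of the same node have different sizes, so a node is determined by the increasing sequence of sizes leading to it. The search tree therefore has depth at most $m$ and at most $2^m$ nodes. The computation is fast.

It remains to show that some set is reported. Since $tw(\Gamma)<k$, the standard separator property gives a partition $L,S,R$ of the vertices with $|S|\le k$, no edge between $L$ and $R$, and $|L\cap X|,|R\cap X|\le2|X|/3$.

Take a deepest node $Y$ satisfying $|Y|\le100|Y\cap S|$. The root satisfies this inequality, and every set satisfying it has size at most $m$. Suppose that $Y$ is not itself reported.

By the choice of $Y$, every nonempty level set has less than a hundredth of its vertices in $S$. Summing over the levels and using (3) gives $\sum_{v\in S\cap C}g(v)<k$. Hence $S$ meets fewer than $3k$ segments, and these carry at most $0.06|X|$ charges.

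Every other segment lies in $L$ or in $R$. Label it accordingly. Then $A\cup B$ contains more than $0.84|X|$ vertices of $X$, so each of $A$ and $B$ contains more than $(0.84-2/3)|X|>0.1|X|$ of them. They are separated by $S$, so step 1 reports a set. □

**Theorem 6.2** *For an $n$-vertex graph $\Gamma$ with $tw(\Gamma)<k$, a fast computation finds a tree decomposition of depth $O(\log n)$ with bags of size $O(k)$.*

**Proof.** Put $K=700k$. For any $X$, we can find a *halving set*: a set of at most $K$ vertices whose removal leaves at most half of $X$ in each component. To do so, apply Lemma 6.1 up to seven times, each time to the part of $X$ in the component that still contains more than half of $X$. This works because $0.9^7<1/2$.

We now use the recursion of Robertson and Seymour (1995). Write $\partial C$ for the set of vertices outside $C$ with a neighbor in $C$. Below an empty root bag, process each component of $\Gamma$.

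To process a connected set $C$ with $|\partial C|\le4K$, let $Z$ be the union of halving sets for $C$ and for $\partial C$. Create the bag $\partial C\cup(Z\cap C)$, of size at most $6K$. Below it, process in parallel all components $C'$ of $\Gamma[C\setminus Z]$. Each $\partial C'$ lies in this bag, so the construction gives a tree decomposition.

The set $C'\cup(\partial C'\setminus Z)$ is connected in $\Gamma-Z$, and $\partial C'\setminus Z\subseteq\partial C$. Therefore
$$|C'|\le|C|/2\qquad\text{and}\qquad|\partial C'|\le2K+|\partial C|/2\le4K.$$
The invariant is preserved, and the depth is $O(\log n)$. □

**Theorem 6.3** *The following tasks are in NC:*

1. *for bounded essential width, deciding whether a Nash equilibrium exists, and computing the actions of the essential players in a Pareto Nash equilibrium;*
2. *for bounded adaptive width, computing a Nash equilibrium of maximum total payoff, if one exists;*
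3. *for undirected graphs whose components have bounded fractional domination number, computing a strong Nash equilibrium, if one exists.*

**Proof.** In the first two cases, Lemma 4.1 lets us apply Theorem 6.2 to the appropriate bit graph with $k=O(\log N)$. Each bag has polynomially many assignments. Run the dynamic program of Theorem 4.2 one level at a time. There are $O(\log N)$ levels, and each needs only sums and maxima of polynomially many rationals of polynomial length.

In the third case, let $\gamma$ bound the fractional domination numbers. The weighting of Lemma 4.1 shows that each component has at most $N^\gamma$ profiles. A profile is strong if and only if its restriction to every component is strong. Within a component, a profile $\mathbf x$ fails to be strong exactly when some $\mathbf y\ne\mathbf x$ is better for every player whose action differs. All pairs $\mathbf x,\mathbf y$ can be tested in parallel. □

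If observers have no neighbors, as in undirected games, part 1 yields a whole Pareto Nash equilibrium in NC. In general the restriction to essential players is needed unless P = NC, since observers with two neighbors each can evaluate a Boolean circuit.

The proof uses only that the bit graph has logarithmic treewidth. It therefore also places in NC the logarithmic-treewidth games of Daskalakis and Papadimitriou (2006).

## 7. Conclusion

Assuming FPT ≠ W[1], bounded essential width is exactly what makes pure Nash equilibria tractable under a recursively enumerable restriction on the dependency graph. The same is true for directed classes with light observers. Every tractable class among these admits a fast parallel algorithm. Welfare and strong equilibria have boundaries of their own, given by adaptive width and fractional domination.

Three questions remain. The first is whether NC can be improved to LOGCFL, as for bounded hypertree width. The obstacle is finding the decomposition, since its bags have logarithmic size. The second is statement (M), on which the case of arbitrary observers depends. The third is the classification of strong equilibria on directed graphs, where the coalitions used in Theorem 3.9 need not be available.
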